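\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\bead}[1]{\tikz[baseline=(X.base)]\node(X)[draw,circle,inner sep=0pt]{\strut #1};}

\title{The Largest Size of Simultaneous Core Partitions\\ with Three Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
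Sha and Xiong proved a conjecture of Nath and Sellers on the largest size of $(s,ms-1,ms+1)$-core partitions, and Cho, Lee and Nam found the largest size of $(s,s+d,s+2d)$-core partitions. We determine the largest size of $(s_1,s_2,s_3)$-core partitions for every triple with $\gcd(s_1,s_2,s_3)=1$. It is attained only by the partition of the numerical semigroup $\langle s_1,s_2,s_3\rangle$ and by its conjugate. The proof adjusts a core partition on all three of its abaci and then applies an Euler characteristic count. We also determine the largest size of $(s,ms+d,\ldots,ms+pd)$-core partitions, which extends a theorem of Xiong.
\end{abstract}

\section{Introduction}

A \emph{partition} $\la=(\la_1,\ldots,\la_\ell)$ is a weakly decreasing list of positive integers. Its \emph{length} is $\ell$ and its \emph{size} is $|\la|=\la_1+\cdots+\la_\ell$. Its \emph{Young diagram} has $\la_i$ boxes in row $i$, and the column lengths of this diagram form the \emph{conjugate} partition $\la'$. The \emph{hook length} of a box is one more than the number of boxes to its right in its row or below it in its column. We call $\la$ an \emph{$s$-core partition} if $s$ divides none of its hook lengths, and an \emph{$(s_1,\ldots,s_k)$-core partition} if this holds for each of the \emph{moduli} $s_1,\ldots,s_k$. Figure~\ref{fig:hooks} shows a $(5,7,11)$-core partition.

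\begin{figure}[htbp]
\centering
\ytableausetup{boxsize=1.3em}
\begin{ytableau}
13&8&6&3&2&1\\ 9&4&2\\ 8&3&1\\ 6&1\\ 4\\ 3\\ 2\\ 1
\end{ytableau}
\caption{The hook lengths of $(6,3,3,2,1,1,1,1)$.}\label{fig:hooks}
\end{figure}

Core partitions come from the modular representation theory of symmetric groups (see \cite{JK}), and simultaneous ones have been studied through several statistics. For coprime $s_1$ and $s_2$, Anderson \cite{And} counted the $(s_1,s_2)$-core partitions. Johnson \cite{Joh} and Wang \cite{Wang} proved Armstrong's conjecture \cite{AHJ} on their average size.

Our subject is the largest size. For two coprime moduli it equals $(s_1^2-1)(s_2^2-1)/24$, by a theorem of Olsson and Stanton \cite{OS}. Aydemir \cite{Ayd} recently solved the two-moduli problem for partitions with distinct parts.

For three or more moduli, formulas have been found for particular families. Yang, Zhong and Zhou \cite{YZZ} settled the case $(s,s+1,s+2)$, as conjectured by Amdeberhan \cite{Amd}. Their theorem has been extended in three directions. Xiong \cite{Xio} treated $(s,s+1,\ldots,s+p)$. Sha and Xiong \cite{SX} proved the conjecture of Nath and Sellers \cite{NS} that the largest size of an $(s,ms-1,ms+1)$-core partition is
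\begin{equation}\label{eq:SX}
\begin{cases}
m^2(s^2-1)(s^2+3)/96 & \text{if $s$ is odd};\\
ms^2(ms^2+8m-12)/96 & \text{if $s$ is even}.
\end{cases}
\end{equation}
Cho, Lee and Nam \cite{CLN} treated $(s,s+d,s+2d)$ for coprime $s$ and $d$. Aggarwal \cite{Agg} identified the largest $(s_1,s_2,s_3)$-core partition whenever one such partition contains all the others, and showed that for pairwise coprime moduli this happens only if one modulus is redundant. The question for a general triple is raised by Baek, Nam and Yu \cite[Section~1]{BNY}.

In this paper we answer that question. Let $\N=\{0,1,2,\ldots\}$, and write $\langle s_1,\ldots,s_k\rangle$ for the set of linear combinations of $s_1,\ldots,s_k$ with coefficients in $\N$. For $\{i,j,k\}=\{1,2,3\}$, let $c_i$ be the least positive integer such that $c_is_i\in\langle s_j,s_k\rangle$. Put $D_i=c_is_i$ and
\[
E_1=D_1+D_2+D_3,\qquad E_2=D_1D_2+D_1D_3+D_2D_3,\qquad Q=c_1c_2c_3.
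\]

\begin{theorem}\label{thm:main}
Let $s_1,s_2,s_3$ be positive integers with $\gcd(s_1,s_2,s_3)=1$. The largest size of an $(s_1,s_2,s_3)$-core partition is
\begin{equation}\label{eq:main}
\frac{E_1^2-4E_2+2QE_1-3Q^2+2s_1s_2s_3-s_1^2-s_2^2-s_3^2+1}{24}.
\end{equation}
The partitions of this size are exactly $\kappa$ and $\kappa'$, where $\kappa$ is the partition whose $\beta$-set (see Section~\ref{sec:beta}) is $\N\setminus\langle s_1,s_2,s_3\rangle$.
\end{theorem}

\begin{remark}
The moduli need not be distinct or pairwise coprime. The case $s_2=s_3$ is the theorem of Olsson and Stanton. If $\gcd(s_1,s_2,s_3)>1$, there are infinitely many such core partitions and no largest one. Thus Theorem~\ref{thm:main} covers every triple for which the question has an answer.
\end{remark}

When one modulus divides the sum of the other two, the numbers $c_i$ can be eliminated from the formula.

\begin{corollary}\label{cor:divides}
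Let $s,b,c,m$ be positive integers with $\gcd(s,b)=1$ and $b+c=ms$. Let $r$ be the remainder of $c$ modulo $m$. The largest size of an $(s,b,c)$-core partition is
\[
\frac1{24}\left(\frac{b^2c^2}{m^2}+2bc-s^2+1-\frac{r(m-r)}{m^2}\Bigl(6bc+2(c-b)(2r-m)+3r(m-r)\Bigr)\right).
\]
\end{corollary}

\begin{remark}
Replacing $(b,c,m)$ by $(ms-1,ms+1,2m)$ gives \eqref{eq:SX}. The case $m=2$ is the family of Cho, Lee and Nam.
\end{remark}

Our second theorem allows any number of moduli. Xiong's family is its case $m=d=1$.

\begin{theorem}\label{thm:AP}
Let $s\ge2$ and $m,d,p\ge1$ be integers with $\gcd(s,d)=1$. For $n\in\N$, let $\varepsilon_n\in\{0,1\}$ have the parity of $s+(n-1)p$, and put
\[
M(n)=\frac{(s^2-1)(d^2-1)}{24}+\frac{mn(mn+d)(s^2-\varepsilon_n)}{8}-\frac{mpn(n^2-1)(2ms+pd)}{24}.
\]
The largest size of an $(s,ms+d,ms+2d,\ldots,ms+pd)$-core partition is
\[
\max\left\{M\left(\left\lfloor\tfrac{s-1}{p}\right\rfloor\right),\ M\left(\left\lceil\tfrac{s-1}{p}\right\rceil\right)\right\}.
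\]
\end{theorem}

The following examples illustrate the two theorems.

\begin{example}\label{ex:intro}
(1) The triple $(5,7,11)$ belongs to none of the earlier families. Here $(c_1,c_2,c_3)=(5,3,2)$, so $E_1=68$, $E_2=1537$ and $Q=30$, and \eqref{eq:main} equals $18$. The two largest partitions are $\kappa=(6,3,3,2,1,1,1,1)$ and $\kappa'=(8,4,3,1,1,1)$. Their $\beta$-sets are circled in Figure~\ref{fig:abaci}.

(2) For $(5,14,16)$ we have $(c_1,c_2,c_3)=(6,3,3)$, and \eqref{eq:main} equals $63$, in agreement with \eqref{eq:SX}.

(3) By Theorem~\ref{thm:AP}, the largest size of a $(7,9,11,13)$-core partition is $M(2)=40$. It is attained by $(10,9,5,4,3,2,2,2,2,1)$. The partition with $\beta$-set $\N\setminus\langle7,9,11,13\rangle$ has size only $36$, so the last assertion of Theorem~\ref{thm:main} fails for four moduli.
\end{example}

\begin{figure}[htbp]
\[
\begin{array}{ccccc}
10&11&12&\bead{13}&14\\
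5&\bead{6}&7&\bead{8}&\bead{9}\\
0&\bead{1}&\bead{2}&\bead{3}&\bead{4}
\end{array}
\qquad\qquad
\begin{array}{ccccc}
10&11&12&\bead{13}&14\\
5&\bead{6}&7&\bead{8}&9\\
0&\bead{1}&\bead{2}&\bead{3}&4
\end{array}
\]
\caption{The $5$-abacus diagrams of the two largest $(5,7,11)$-core partitions.}\label{fig:abaci}
\end{figure}

The paper proceeds as follows. Section~\ref{sec:beta} reviews $\beta$-sets and expresses the size of a core partition as a variance. Section~\ref{sec:local} classifies the local shapes of an $(s_1,s_2,s_3)$-core partition and proves an identity among their numbers. Section~\ref{sec:size} computes $|\kappa|$. In Section~\ref{sec:adjust} we use adjustments to find necessary conditions for a partition to be largest, and we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:divides}. Theorem~\ref{thm:AP} is proved in Section~\ref{sec:AP}.

\section{$\beta$-sets and Ap\'ery sets}\label{sec:beta}

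This section collects known facts in the form that we need. The link between core partitions and numerical semigroups is developed in \cite{Agg,AL,CHK}.

\begin{definition}
The \emph{$\beta$-set} of $\la=(\la_1,\ldots,\la_\ell)$ is $\beta(\la)=\{\la_i+\ell-i:1\le i\le\ell\}$, the set of hook lengths in its first column. We put $X(\la)=\N\setminus\beta(\la)$.
\end{definition}

\begin{lemma}[see {\cite[Section 2.7]{JK}} and {\cite[Section I.1]{Mac}}]\label{lem:beta}
The map $\beta$ is a bijection from partitions to finite sets of positive integers. For a partition $\la$ of length $\ell$:
\begin{enumerate}
\item[(1)] $|\la|=\sum_{x\in\beta(\la)}x-\binom{\ell}{2}$;
\item[(2)] $\la$ is an $s$-core partition if and only if $X(\la)+s\subseteq X(\la)$;
\item[(3)] $X(\la')=\{F-n:n\in\Z\setminus X(\la)\}$, where $F=\max(\Z\setminus X(\la))$.
\end{enumerate}
\end{lemma}

Our adjustments may move the least element of $X(\la)$, so we allow translates of these sets.

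\begin{definition}
A set $X\subseteq\Z$ is \emph{admissible} if it is bounded below and contains all sufficiently large integers. Then $X-\min X=X(\la)$ for a unique partition $\la$. We denote this partition by $\la(X)$ and put $f(X)=|\la(X)|$. The \emph{dual} of $X$ is the admissible set $X^*=\{n\in\Z:-n\notin X\}$. We say that $X$ is \emph{$s$-closed} if $X+s\subseteq X$. In that case its \emph{Ap\'ery set} is
\[
W_s(X)=\{x\in X:x-s\notin X\}.
\]
\end{definition}

By Lemma~\ref{lem:beta}, $X$ is $s$-closed exactly when $\la(X)$ is an $s$-core partition. Also $\la(X^*)=\la(X)'$, so $f(X^*)=f(X)$. The dual of an $s$-closed set is $s$-closed.

The set $W_s(X)$ consists of the least element of $X$ in each residue class modulo $s$. Conversely, each complete residue system $W$ modulo $s$ is the Ap\'ery set of the $s$-closed set $W+s\N$. For a positive integer $b$, the set $W+s\N$ is $b$-closed if and only if
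\begin{equation}\label{eq:closed}
w'\le w+b\quad\text{for all $w,w'\in W$ with $w'\equiv w+b\pmod s$}.
\end{equation}

\begin{example}
The \emph{$s$-abacus diagram} of $\la$ lists $\N$ in $s$ columns and circles $\beta(\la)$. The Ap\'ery set of $X(\la)$ consists of the lowest uncircled entry of each column. In the left diagram of Figure~\ref{fig:abaci} it is $\{0,11,7,18,14\}$.
\end{example}

For $u,v\in\mathbb R^s$ with means $\bar u,\bar v$, put
\[
\Cov(u,v)=\frac1s\sum_j(u_j-\bar u)(v_j-\bar v),\qquad \Var(u)=\Cov(u,u).
\]
Thus $\Var$ is a convex quadratic form. It is unchanged when we permute the coordinates or add the same constant to all of them, and we also apply it to $s$-element sets. The next lemma is the quadratic formula for the size of an $s$-core partition from \cite{GKS,Joh}.

\begin{lemma}\label{lem:var}
If $X$ is admissible and $s$-closed, then
\[
f(X)=\frac12\Var\bigl(W_s(X)\bigr)-\frac{s^2-1}{24}.
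\]
\end{lemma}

\begin{proof}
Both sides are invariant under translation, so we may assume that $\min X=0$. Let $w\in W_s(X)$ have remainder $r$ modulo $s$. The elements of $\N\setminus X$ in its class are $r,r+s,\ldots,w-s$. There are $(w-r)/s$ of them, and their sum is $(w^2-r^2)/(2s)-(w-r)/2$. Hence $\la(X)$ has length $\ell=\bar w-(s-1)/2$, where $\bar w$ is the mean of $W_s(X)$. Lemma~\ref{lem:beta}(1) gives
\[
f(X)=\frac1{2s}\sum_w w^2-\frac{(s-1)(2s-1)}{12}-\frac{\ell(\ell+s-1)}2 .
\]
Now substitute $\ell(\ell+s-1)=\bar w^2-(s-1)^2/4$.
\end{proof}

\section{Local shapes of $(s_1,s_2,s_3)$-core partitions}\label{sec:local}

From here to the end of Section~\ref{sec:adjust}, we fix positive integers $s_1,s_2,s_3$ with greatest common divisor $1$. We put $\Gamma=\langle s_1,s_2,s_3\rangle$ and $P=s_1s_2s_3$.

An \emph{ideal} is an admissible set that is $s_i$-closed for $i=1,2,3$. The $(s_1,s_2,s_3)$-core partitions correspond to the ideals up to translation, and $\kappa$ corresponds to $\Gamma$. An ideal with least element $0$ contains $\Gamma$, and $\N\setminus\Gamma$ is finite. Hence there are finitely many such partitions.

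We describe an ideal near each integer by the squarefree divisor complex of commutative algebra (see \cite{BH}).

\begin{definition}
Let $X$ be an ideal and $n\in\Z$. For $I\subseteq\{1,2,3\}$ put $s_I=\sum_{i\in I}s_i$. The \emph{local shape} of $X$ at $n$ and its \emph{weight} are
\[
\Sigma_n(X)=\{I\subseteq\{1,2,3\}:n-s_I\in X\},\qquad \chi_n(X)=\sum_{I\in\Sigma_n(X)}(-1)^{|I|}.
\]
\end{definition}

Every subset of a member of $\Sigma_n(X)$ is again a member, so a local shape is determined by its maximal members. Up to permuting $1,2,3$, the ten possibilities are those in Table~\ref{tab:shapes}. We name the five with nonzero weight.

\begin{table}[htbp]
\centering
\begin{tabular}{lrc@{\qquad\qquad}lr}
maximal members & weight & type & maximal members & weight\\ \hline
$\emptyset$ & $1$ & $G$ & none & $0$\\
$\{1\},\{2\}$ & $-1$ & $A$ & $\{1\}$ & $0$\\
$\{1\},\{2\},\{3\}$ & $-2$ & $B$ & $\{1,2\}$ & $0$\\
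$\{1,2\},\{3\}$ & $-1$ & $A^*$ & $\{1,2\},\{1,3\}$ & $0$\\
$\{1,2\},\{1,3\},\{2,3\}$ & $1$ & $G^*$ & $\{1,2,3\}$ & $0$
\end{tabular}
\caption{The local shapes.}\label{tab:shapes}
\end{table}

For a type $T$, let $N_T(X)$ be the number of integers at which $X$ has type $T$. This number is finite, because $\Sigma_n(X)$ has no members for small $n$ and contains $\{1,2,3\}$ for large $n$.

\begin{example}
For $X=\langle5,7,11\rangle$, the integer $0$ has type $G$, the integers $21,22,25$ have type $A^*$, and the integers $32,36$ have type $G^*$. All other weights are zero.
\end{example}

\begin{lemma}\label{lem:onegen}
Every ideal $X$ has $N_G(X)\ge1$. If $N_G(X)=1$, then $\la(X)=\kappa$.
\end{lemma}

\begin{proof}
An integer $n$ has type $G$ when $n\in X$ and $n-s_i\notin X$ for all $i$. In particular, $\min X$ has type $G$. Start from any element of $X$, and subtract moduli for as long as it is possible to stay in $X$. This process ends at an integer of type $G$. If $\min X$ is the only one, then $X=\min X+\Gamma$.
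\end{proof}

The weights have the generating function
\begin{equation}\label{eq:K}
K_X(t):=\sum_{n}\chi_n(X)t^n=\prod_{i=1}^3(1-t^{s_i})\sum_{x\in X}t^x=(1-t^{s_2})(1-t^{s_3})\sum_{w\in W_{s_1}(X)}t^w.
\end{equation}
In particular $K_X(1)=0$. This gives the following identity.

\begin{proposition}\label{prop:euler}
For every ideal $X$,
\[
N_G(X)+N_G(X^*)=N_A(X)+N_A(X^*)+2N_B(X).
\]
\end{proposition}

\begin{proof}
By Table~\ref{tab:shapes}, the equation $K_X(1)=0$ reads
\[
N_G(X)+N_{G^*}(X)=N_A(X)+N_{A^*}(X)+2N_B(X).
\]
Let $S=s_1+s_2+s_3$, and let $I^c$ be the complement of $I$ in $\{1,2,3\}$. Then $S-n-s_I\in X^*$ if and only if $n-s_{I^c}\notin X$. Therefore
\[
\Sigma_{S-n}(X^*)=\{I:I^c\notin\Sigma_n(X)\}.
\]
This operation on shapes is an involution. It exchanges types $G$ and $G^*$, and it exchanges types $A$ and $A^*$. Hence $N_{G^*}(X)=N_G(X^*)$ and $N_{A^*}(X)=N_A(X^*)$.
\end{proof}

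\section{The size of the longest partition}\label{sec:size}

The $\beta$-set of $\kappa$ contains that of every $(s_1,s_2,s_3)$-core partition, so $\kappa$ is the longest of them. In this section we show that $|\kappa|$ is given by \eqref{eq:main}.

The form of $K_\Gamma$ is known from Herzog's work \cite{Her} (see also \cite{Den}), and Fel and Rubinstein \cite{FR} used it to evaluate power sums over $\N\setminus\Gamma$. We include proofs that treat all triples at once.

\begin{lemma}\label{lem:numerator}
There are integers $R_1,R_2$ such that
\begin{equation}\label{eq:numerator}
K_\Gamma(t)=1-t^{D_1}-t^{D_2}-t^{D_3}+t^{R_1}+t^{R_2}.
\end{equation}
\end{lemma}

\begin{proof}
Say that $i$ is \emph{detached} at $n$ if $\{i\}$ is a maximal member of $\Sigma_n(\Gamma)$ but not the only maximal member. We claim that this happens exactly when $n=D_i$.

A set $I$ belongs to $\Sigma_n(\Gamma)$ if and only if $n$ has a representation $x_1s_1+x_2s_2+x_3s_3$ over $\N$ in which all coefficients indexed by $I$ are positive. So, with $\{i,j,k\}=\{1,2,3\}$, the index $i$ is detached at $n$ if and only if:
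\begin{enumerate}
\item[(a)] $n$ is a positive multiple of $s_i$ that lies in $\langle s_j,s_k\rangle$; and
\item[(b)] no representation of $n$ has both $x_i>0$ and $x_j+x_k>0$.
\end{enumerate}
Condition (a) gives $n=xs_i$ with $x\ge c_i$. If $x>c_i$, then writing $n=(x-c_i)s_i+D_i$ with $D_i\in\langle s_j,s_k\rangle$ violates (b). Conversely, $D_i$ satisfies (a). It also satisfies (b), since otherwise $(c_i-x_i)s_i$ would be a smaller positive multiple of $s_i$ in $\langle s_j,s_k\rangle$. This proves the claim.

The shapes of negative weight are $A$, $B$ and $A^*$. Their weights are $-1,-2,-1$, and they have $2,3,1$ detached indices respectively. Also $\chi_0(\Gamma)=1$. Hence the polynomial $K_\Gamma(t)-1+t^{D_1}+t^{D_2}+t^{D_3}$ has nonnegative integer coefficients. Its value at $t=1$ is $2$, so it is a sum of two powers of $t$.
\end{proof}

\begin{lemma}\label{lem:size}
Suppose that \eqref{eq:numerator} holds for some integers $D_1,D_2,D_3,R_1,R_2$. Define $E_1$ and $E_2$ from these $D_i$ as before, and put $Q=D_1D_2D_3/P$. Then $|\kappa|$ equals \eqref{eq:main}, and
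\begin{equation}\label{eq:R}
(R_1-R_2)^2=E_1^2-4E_2+4P.
\end{equation}
\end{lemma}

\begin{proof}
We expand $K_\Gamma(e^z)$ at $z=0$ in two ways. Let $\phi(y)=(e^y-1)/y$, so that $\log\phi(y)=y/2+y^2/24+O(y^4)$. By \eqref{eq:K},
\begin{equation}\label{eq:exp}
K_\Gamma(e^z)=Pz^2\,\phi(s_2z)\,\phi(s_3z)\cdot\frac1{s_1}\sum_{w\in W_{s_1}(\Gamma)}e^{wz}.
\end{equation}
Let $L$ be the coefficient of $z^2$ in $\log\bigl(K_\Gamma(e^z)/(Pz^2)\bigr)$. By \eqref{eq:exp} and Lemma~\ref{lem:var},
\begin{equation}\label{eq:L}
L=\frac{s_2^2+s_3^2}{24}+\frac12\Var\bigl(W_{s_1}(\Gamma)\bigr)=|\kappa|+\frac{s_1^2+s_2^2+s_3^2-1}{24}.
\end{equation}

By \eqref{eq:numerator} we also have $K_\Gamma(e^z)=\sum_{k\ge1}\mu_kz^k/k!$, where
\[
\mu_k=R_1^k+R_2^k-D_1^k-D_2^k-D_3^k.
\]
Comparison with \eqref{eq:exp} gives $\mu_1=0$ and $\mu_2=2P$. Thus $R_1+R_2=E_1$ and $R_1R_2=E_2-P$, which proves \eqref{eq:R}. Since $D_1D_2D_3=PQ$, Newton's identities give
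\[
\mu_3=3P(E_1-Q),\qquad \mu_4=P(4E_1^2-4E_2-4QE_1+2P).
\]
Therefore
\[
L=\frac{\mu_4}{24P}-\frac{\mu_3^2}{72P^2}=\frac{E_1^2-4E_2+2QE_1-3Q^2+2P}{24}.
\]
Together with \eqref{eq:L}, this gives the formula for $|\kappa|$.
\end{proof}

\section{Adjustments in columns}\label{sec:adjust}

In this section we find necessary conditions for an ideal $X$ to maximize $f(X)$. Our adjustment raises or lowers a group of abacus columns by one step. The following graph determines which groups can move.

\begin{definition}
Let $X$ be an ideal and $\{i,j,k\}=\{1,2,3\}$. The graph $\mathcal G_i(X)$ has vertex set $W_{s_i}(X)$. Two vertices are adjacent if they differ by $s_j$ or by $s_k$.
\end{definition}

The next lemma is a convexity argument in Johnson's coordinates \cite{Joh}. Aydemir \cite[Section~4]{Ayd} uses the same two-sided move, with the same second difference, for $(s,t)$-core partitions with distinct parts. Here we apply it on all three abaci, both to $X$ and to $X^*$.

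\begin{lemma}\label{lem:connected}
If $X$ maximizes $f$ among ideals, then $\mathcal G_i(X)$ is connected for $i=1,2,3$.
\end{lemma}

\begin{proof}
Write $s=s_i$ and $W=W_s(X)$. Suppose that $\mathcal G_i(X)$ has a component with vertex set $C\ne W$. Put
\[
W^\pm=(W\setminus C)\cup(C\pm s),\qquad X^\pm=W^\pm+s\N.
\]
Both $W^+$ and $W^-$ are complete residue systems modulo $s$.

We first check that $X^+$ and $X^-$ are ideals. Let $j\ne i$, and let $w,w'\in W$ satisfy $w'\equiv w+s_j\pmod s$. By \eqref{eq:closed}, the number $w+s_j-w'$ is a nonnegative multiple of $s$. If $C$ contains both or neither of $w$ and $w'$, the adjustment leaves this number unchanged. Otherwise $w$ and $w'$ are not adjacent, so the number is at least $s$, and the adjustment changes it by $s$ or $-s$. In each case it stays nonnegative. By \eqref{eq:closed}, $X^\pm$ is $s_j$-closed.

Regard $W$ as a vector, and let $\mathbf 1_C$ be the indicator vector of $C$. Then $W^\pm=W\pm s\mathbf 1_C$, and Lemma~\ref{lem:var} gives
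\[
f(X^+)+f(X^-)-2f(X)=s^2\Var(\mathbf 1_C)=|C|\,(s-|C|)>0.
\]
So $f(X^+)>f(X)$ or $f(X^-)>f(X)$, which contradicts the choice of $X$.
\end{proof}

\begin{example}
Let $(s_1,s_2,s_3)=(5,7,11)$ and $X=\Gamma\cup\{9\}$, so that $f(X)=16$. Then $W_5(X)=\{0,7,9,11,18\}$, and $C=\{9\}$ is a component of $\mathcal G_1(X)$. Replacing $9$ by $14$ or by $4$ gives the two diagrams of Figure~\ref{fig:abaci}. We have $18+18-2\cdot16=1\cdot4$.
\end{example}

Connectivity forces many local shapes of type $A$.

\begin{lemma}\label{lem:manyA}
If $X$ is an ideal and all three graphs $\mathcal G_i(X)$ are connected, then
\[
N_A(X)\ge3\bigl(N_G(X)-1\bigr).
\]
\end{lemma}

\begin{proof}
Fix $\{i,j,k\}=\{1,2,3\}$ and let $W=W_{s_i}(X)$. We use the following observation:
\begin{equation}\label{eq:down}
\text{if $w\in W$, $y\in\Gamma$ and $w-y\in X$, then $w-y\in W$.}
\end{equation}
Indeed, $w-y-s_i\in X$ would imply $w-s_i\in X$.

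Build $\mathcal G_i(X)$ by inserting its vertices in increasing order, and keep track of the number of components. By \eqref{eq:down}, the earlier neighbours of a vertex $w$ are those of $w-s_j$ and $w-s_k$ that lie in $X$.

The number of components rises, by one, exactly when $w$ has no earlier neighbour. Since $w-s_i\notin X$, this means that $w$ has type $G$. Every integer of type $G$ lies in $W$, so there are $N_G(X)$ rises.

The number of components falls, by one, exactly when $w-s_j$ and $w-s_k$ both lie in $X$ and belong to different components of the graph built so far. In that case $w-s_j-s_k\notin X$, since otherwise \eqref{eq:down} would make it a common neighbour that has already been inserted. Hence
\begin{equation}\label{eq:typeA}
\Sigma_w(X)=\{\emptyset,\{j\},\{k\}\}.
\end{equation}

The final graph is connected, so there are $N_G(X)-1$ falls. Thus at least $N_G(X)-1$ integers satisfy \eqref{eq:typeA}. The three choices of $i$ give three different shapes of type $A$, and adding the three bounds proves the lemma.
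\end{proof}

We now have everything needed for the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are finitely many $(s_1,s_2,s_3)$-core partitions. Let $\la$ be one of largest size, and let $X=X(\la)$. Both $X$ and $X^*$ maximize $f$ among ideals, so Lemmas~\ref{lem:connected} and~\ref{lem:manyA} apply to both. With Proposition~\ref{prop:euler}, they give
\[
N_G(X)+N_G(X^*)\ \ge\ N_A(X)+N_A(X^*)\ \ge\ 3\bigl(N_G(X)+N_G(X^*)\bigr)-6.
\]
Hence $N_G(X)+N_G(X^*)\le3$. Both terms are positive, so one of them equals $1$. By Lemma~\ref{lem:onegen}, $\la=\kappa$ or $\la'=\kappa$.

Since $\kappa$ and $\kappa'$ are $(s_1,s_2,s_3)$-core partitions of the same size, both are largest. Their size is \eqref{eq:main} by Lemmas~\ref{lem:numerator} and~\ref{lem:size}.
\end{proof}

\begin{remark}
Let $F=\max(\Z\setminus\Gamma)$. By Lemma~\ref{lem:beta}(3), $\kappa=\kappa'$ exactly when $\Gamma=\{F-n:n\in\Z\setminus\Gamma\}$, that is, when the semigroup $\Gamma$ is \emph{symmetric}. So the largest partition is unique if $\Gamma$ is symmetric, and there are exactly two otherwise.
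\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:divides}]
By Theorem~\ref{thm:main} it suffices to compute $|\kappa|$ for $(s_1,s_2,s_3)=(s,b,c)$. Since $b+c=ms$, every element of $W_s(\Gamma)$ is a multiple of $b$ or of $c$. For $0\le j<s$, its element in the class of $jb$ is therefore $\min\{jb,(s-j)c\}$. This minimum is $jb$ exactly when $j\le u:=(c-r)/m$. Hence
\[
W_s(\Gamma)=\{jb:0\le j\le u\}\cup\{jc:1\le j<s-u\},
\]
and \eqref{eq:K} gives
\[
K_\Gamma(t)=1-t^{b+c}-t^{(u+1)b}-t^{(s-u)c}+t^{(u+1)b+c}+t^{(s-u)c+b}.
\]
We apply Lemma~\ref{lem:size} to these exponents. Put
\[
\theta=\frac rm,\quad N=\frac{bc}m,\quad \rho=m\theta(1-\theta),\quad \sigma=(1-\theta)b+\theta c,\quad \tau=\theta b+(1-\theta)c.
\]
Then $b+c=\sigma+\tau$, $(u+1)b=N+(1-\theta)b$ and $(s-u)c=N+\theta c$. It follows that
\[
P=N(\sigma+\tau),\quad E_1=2N+2\sigma+\tau,\quad Q=N+\sigma+\rho,\quad (R_1-R_2)^2=\tau^2-4N\rho.
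\]
By Lemma~\ref{lem:size},
\begin{align*}
24|\kappa|+s^2+b^2+c^2-1&=(R_1-R_2)^2-2P+Q(2E_1-3Q)\\
&=N^2+(\sigma+\tau)^2-6N\rho-2\rho(\sigma-\tau)-3\rho^2.
\end{align*}
Substituting $\sigma+\tau=b+c$ and $\sigma-\tau=(c-b)(2r-m)/m$ gives the stated formula.
\end{proof}

\section{Adjustments for arithmetic progressions}\label{sec:AP}

In this section we prove Theorem~\ref{thm:AP}. Fix $s,m,d,p$ as in its statement. An \emph{ideal} now means an admissible set that is $s$-closed and $(ms+id)$-closed for $1\le i\le p$. We first construct the candidates for the maximum.

\begin{definition}
Let $J\subseteq\{1,\ldots,s-1\}$ be an arithmetic progression with difference $p$, possibly empty. Define $v^J\in\Z^s$ by
\[
v^J_j=jd+ms\,|\{k\in J:k\le j\}|\qquad(0\le j<s),
\]
and let $X_J=\{v^J_0,\ldots,v^J_{s-1}\}+s\N$.
\end{definition}

\begin{example}
For $(s,m,d,p)=(7,1,2,3)$ and $J=\{2,5\}$, we have $v^J=(0,2,11,13,15,24,26)$. The partition $\la(X_J)$ is the one of size $40$ in Example~\ref{ex:intro}(3).
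\end{example}

\begin{lemma}\label{lem:candidates}
The set $X_J$ is an ideal. If $J$ is empty, then $f(X_J)=M(0)$. If $|J|=n\ge1$ and $\delta=\min J+\max J-s$, then
\[
f(X_J)=M(n)-\frac{mn(mn+d)}8\,(\delta^2-\varepsilon_n)\le M(n).
\]
\end{lemma}

\begin{proof}
Write $v=v^J$. Its entries increase, and they form a complete residue system because $v_j\equiv jd\pmod s$. Let $0\le j<s$ and $1\le i\le p$, and let $j'$ be the remainder of $j+i$ modulo $s$. If $j'\le j$, then $v_{j'}\le v_j$. If $j'>j$, then $j'-j\le i\le p$, so the interval $(j,j']$ contains at most one element of $J$. In both cases $v_{j'}\le v_j+ms+id$. By \eqref{eq:closed}, $X_J$ is an ideal.

Let $\iota=(0,1,\ldots,s-1)$, and let $\eta_k$ be the indicator vector of the indices $j\ge k$. Then $v=d\iota+ms\sum_{k\in J}\eta_k$, and
\[
\Var(\iota)=\frac{s^2-1}{12},\qquad \Cov(\iota,\eta_k)=\frac{k(s-k)}{2s},\qquad \Cov(\eta_k,\eta_l)=\frac{s\min\{k,l\}-kl}{s^2}.
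\]
Lemma~\ref{lem:var} now gives
\[
f(X_J)=\frac{(s^2-1)(d^2-1)}{24}+\frac{md}2\sum_{k\in J}k(s-k)+\frac{m^2}2\sum_{k,l\in J}\bigl(s\min\{k,l\}-kl\bigr).
\]
This settles the empty case. Otherwise $J$ has mean $(s+\delta)/2$, and the two sums equal
\[
\frac{n(s^2-\delta^2)}4-\frac{p^2n(n^2-1)}{12}\qquad\text{and}\qquad\frac{n^2(s^2-\delta^2)}4-\frac{spn(n^2-1)}6
\]
respectively. Substitution gives the formula. Finally, $\delta=2\min J+(n-1)p-s$ has the parity of $\varepsilon_n$, so $\delta^2\ge\varepsilon_n$.
\end{proof}

The next lemma bounds the spacing of the Ap\'ery set of an arbitrary ideal.

\begin{lemma}\label{lem:sorted}
Let $X$ be an ideal, and let $w_0<\cdots<w_{s-1}$ be the elements of $W_s(X)$. Then $w_{j+i}\le w_j+ms+id$ whenever $j\ge0$, $1\le i\le p$ and $j+i<s$.
\end{lemma}

\begin{proof}
Let $U\subseteq\Z/s\Z$ be the set of classes of $w_0,\ldots,w_j$. For $0\le l\le j$ and $1\le k\le i$, the integers $w_l$ and $w_l+ms+kd$ lie in $X$ and are at most $w_j+ms+id$. Their classes form the set $U+\{0,d,\ldots,id\}$.

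Since $d$ generates $\Z/s\Z$, every nonempty proper subset $V$ of $\Z/s\Z$ satisfies $|V\cup(V+d)|>|V|$. Hence $U+\{0,d,\ldots,id\}$ has at least $j+i+1$ elements. In each of these classes, the least element of $X$ is at most $w_j+ms+id$. So at least $j+i+1$ elements of $W_s(X)$ obey this bound.
\end{proof}

We now adjust the Ap\'ery set by pushing its elements away from their mean. Alon, Boppana and Spencer \cite{ABS} use this idea to maximize the variance of a Lipschitz function on a graph. For $1\le r\le p$, let
\[
J_r=\{k:1\le k\le s-1,\ k\equiv r\pmod p\}.
\]

\begin{lemma}\label{lem:push}
Every ideal $X$ satisfies $f(X)\le\max_{1\le r\le p}f(X_{J_r})$.
\end{lemma}

\begin{proof}
Let $w=(w_0,\ldots,w_{s-1})$ be as in Lemma~\ref{lem:sorted}, and define real numbers $z_j$ by $w_j=jd+msz_j$. That lemma says that $z_{j+i}\le z_j+1$ for $1\le i\le p$. Applying it repeatedly, we get
\begin{equation}\label{eq:chain}
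z_j\le z_i+\left\lceil\frac{j-i}p\right\rceil\qquad(0\le i<j<s).
\end{equation}
Let $h$ be the least index with $w_h\ge\bar w$. Then $h\ge1$, because $s\ge2$. Put
\[
y_j=\min_{0\le i<h}\left(z_i+\left\lceil\frac{j-i}p\right\rceil\right)\quad(j\in\Z),\qquad u_j=jd+msy_j\quad(0\le j<s).
\]
For $0\le j<h$, the term $i=j$ shows that $y_j\le z_j$. For $h\le j<s$, inequality \eqref{eq:chain} shows that $y_j\ge z_j$. Thus $(w_j-\bar w)(u_j-w_j)\ge0$ for every $j$, and so $\Cov(w,u-w)\ge0$. It follows that
\[
\Var(u)=\Var(w)+2\Cov(w,u-w)+\Var(u-w)\ge\Var(w).
\]

The sequence $(y_j)$ is nondecreasing and satisfies $y_{j+p}=y_j+1$. Hence the numbers $\theta_r=y_r-y_{r-1}$, for $1\le r\le p$, are nonnegative and have sum $1$. Moreover, $y_k-y_{k-1}=\theta_r$ whenever $k\equiv r\pmod p$. Therefore
\[
u_j=msy_0+\sum_{r=1}^p\theta_r\,v^{J_r}_j\qquad(0\le j<s).
\]
By convexity, $\Var(u)\le\max_r\Var(v^{J_r})$. Lemma~\ref{lem:var} completes the proof.
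\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AP}]
Each $J_r$ has $\lfloor(s-1)/p\rfloor$ or $\lceil(s-1)/p\rceil$ elements. So Lemmas~\ref{lem:candidates} and~\ref{lem:push} give the upper bound.

Conversely, let $n$ be either of these two numbers. If $n=0$, then $f(X_\emptyset)=M(0)$. If $n\ge1$, then $(n-1)p\le s-2$, so $k=\lfloor(s-(n-1)p)/2\rfloor$ is positive. The progression $J=\{k,k+p,\ldots,k+(n-1)p\}$ has $\max J\le s-k\le s-1$, and it has $\delta=-\varepsilon_n$. Hence $f(X_J)=M(n)$ by Lemma~\ref{lem:candidates}.
\end{proof}

\section{Discussions}

Theorem~\ref{thm:main} shows that, for any three moduli with greatest common divisor $1$, the longest core partition is also a largest one. Lemma~\ref{lem:connected} and its proof remain valid for any number of moduli. The restriction to three enters through Lemma~\ref{lem:manyA} and Proposition~\ref{prop:euler}, and Example~\ref{ex:intro}(3) shows that the conclusion fails for four. Theorem~\ref{thm:AP} handles one family with arbitrarily many moduli, but we do not know a formula for a general quadruple.

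It would also be interesting to find the largest size of a self-conjugate $(s_1,s_2,s_3)$-core partition. Theorem~\ref{thm:main} gives the answer when $\langle s_1,s_2,s_3\rangle$ is symmetric, and the case $(s,s+1,s+2)$ is solved in \cite{BNY}.

\end{document}
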